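\documentclass[11pt,leqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dF}{\mathrm d_F}
\newcommand{\dr}{\,\frac{dr}{r}}
\newcommand{\tS}{\widetilde S}
\newcommand{\tu}{\widetilde u}
\newcommand{\bM}{\overline M}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1.}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\title{The square-root law at the edge of an arbitrary slit}
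\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine for which slits harmonic functions have square-root growth at
almost every point of the edge. A slit is any closed set in $\R^n$, $n\ge3$,
spanning an edge of codimension two, for instance a rectifiable Jordan curve in
$\R^3$. We prove that if $u$ is harmonic off the slit and vanishes on it, then
$r^{-1/2}\sup_{B_r(x)}|u|$ has a finite limit at almost every tangent point $x$
of the edge. For positive $u$, and up to a null set, the limit is non-zero
exactly when
\[
\int_0\beta(x,r)^2\dr<\infty,
\]
where $\beta^2$ is the least energy needed to push the slit into a
half-hyperplane. For $C^1$ edges we obtain maximal estimates in every $L^p$,
$p<\infty$, which are uniform over all spanning sets.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

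The basic example of a harmonic function in a slit domain is
\[
U(y):=\Re\sqrt{y_{n-1}+iy_n},
\]
which vanishes on a half-hyperplane and is positive elsewhere. This profile
governs thin free boundary problems and the field near the rim of a screen.
Domingo-Pasarin, Hidalgo-Palencia, Mart\'inez and Torres-Latorre \cite{DHMT}
ask which slits retain its square-root growth. For graphs with $C^1$-modulus
$\omega$, they show that the growth is correct up to a factor
$\exp(\pm C\int_r^1\omega(t)\,dt/t)$. This identifies the rate when $\omega$ is
Dini. Below that class their two bounds drift apart.

In the plane, the upper bound has nothing to do with regularity. By Beurling's
theorem \cite{Be}, a harmonic function vanishing on a continuum is $O(\sqrt r)$
near each of its points. In higher dimensions this is false, already at the
vertex of a plane sector in $\R^3$.

We show that Beurling's bound survives at almost every point of the edge, under
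a purely topological assumption on the slit, and that it comes with an
asymptotic profile. We then give a necessary and sufficient geometric condition
for the matching lower bound. For edges such as rectifiable Jordan curves or
Lipschitz manifolds, this answers the question of \cite{DHMT} up to a null
subset of the edge.

\subsection{Main results}

Let $n\ge3$, $d:=n-2$, and let $\mathcal O\subset\R^n$ be open.

\begin{definition}[Slit]
Let $E\subset\mathcal O$ be relatively closed, and fix a homomorphism
$H_1(\mathcal O\setminus E)\to\mathbb Z/2$. Loops with non-zero image are called
\emph{odd}. A \emph{slit with edge $E$} is a relatively closed set $S\supset E$
that meets every odd loop.

A point $x\in E$ is a \emph{tangent point} if there is a $d$-dimensional
subspace $V$ such that $\dist(y-x,V)=o(|y-x|)$ as $E\ni y\to x$, and the small
circles around $x$ in $x+V^\perp$ are odd. We write $E^*$ for the set of tangent
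points.
\end{definition}

The slit may have interior, several sheets, infinite area or infinite topology.
Almost everywhere on $E$ always refers to $\mathcal H^d$. In the following two
cases almost every point of $E$ is a tangent point.
\begin{enumerate}
\item[(a)] $E$ is the graph of a Lipschitz map $\R^d\to\R^2$, and odd loops are
those winding around it an odd number of times. This covers the slits of
\cite{DHMT}.
\item[(b)] $\mathcal O=\R^n$, $E=f(\Sigma)$ for an injective Lipschitz map $f$ on
a closed $d$-manifold $\Sigma$, and odd loops are those linking $E$ modulo $2$.
This covers all rectifiable Jordan curves in $\R^3$. Any closed set containing a
continuous surface bounded by $f$ is a slit.
\end{enumerate}
Indeed, by Rademacher's theorem and the area formula, almost every point of $E$
is the image of a point where the parametrization has a differential of rank
$d$. As the parametrization is a homeomorphism, $E$ has a tangent plane there,
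and it meets a small normal disc once, with local degree $\pm1$.

A \emph{solution} is a function $u\in H^1_{\rm loc}(\mathcal O)$ which is
harmonic in $\Omega:=\mathcal O\setminus S$ and vanishes quasi-everywhere (q.e.)
on $S$. Harmonic functions vanishing continuously on $S$ are solutions. We set
$u=0$ on $S$ and
\[
M(x,r):=\frac1{\sqrt r}\,\sup_{B_r(x)}|u|.
\]

\begin{theorem}[Square-root law]\label{th:law}
Let $S$ be any slit and $u$ any solution. For almost every $x\in E^*$, the limit
\[
K(x):=\lim_{r\to0}M(x,r)
\]
exists and is finite. Moreover, there are rotations $O_r$ such that
\[
r^{-1/2}|u(x+r\,\cdot)|-K(x)\,U\circ O_r\longrightarrow0\quad\text{in }L^2(B_1).
\]
\end{theorem}

When the edge is flat enough, the upper bound is quantitative and does not
depend on the slit.

\begin{theorem}[Beurling type maximal estimate]\label{th:max}
For every $0<p<\infty$ there are $L,C>0$, depending only on $n$ and $p$, with
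the following property. Let $\mathcal O=B_1$ and let $E\ni0$ be as in
\textup{(a)}, with Lipschitz constant at most $L$. Then, for every slit with edge
$E$ and every solution $u$,
\[
\int_{E\cap B_{1/2}}\ \sup_{0<r<1/4}M(x,r)^p\,d\mathcal H^d(x)\le C\sup_{B_1}|u|^p.
\]
\end{theorem}

To decide when $K(x)>0$, we use a Sobolev version of Jones' flatness numbers:
\begin{equation}\label{eq:beta}
\beta(x,r)^2:=\inf_{\Pi,\Psi}\ r^{-n}\int_{B_r(x)}\big(|\nabla\Psi|^2+r^{-2}|\Psi|^2\big).
\end{equation}
Here $\Pi$ is a closed half-hyperplane with $x$ on its boundary, and
$\Psi\in H^1(B_r(x);\R^n)$ satisfies $y-\Psi(y)\in\Pi$ for q.e.\
$y\in S\cap B_r(x)$. This quantity depends only on the set $S$.

\begin{theorem}[Criterion for square-root growth]\label{th:crit}
Let $S$ be any slit and let $u$ be a solution with $u>0$ in $\Omega$. For almost
every $x\in E^*$,
\[
K(x)>0\quad\Longleftrightarrow\quad\int_0\beta(x,r)^2\dr<\infty .
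\]
\end{theorem}

For graphs the criterion becomes explicit. Write
$y=(y',y_n)=(y'',y_{n-1},y_n)$ and let
\begin{equation}\label{eq:graph}
S=\{y_{n-1}\le\Gamma_1(y''),\ y_n=\Gamma_2(y')\},
\end{equation}
where $\Gamma_1,\Gamma_2$ are Lipschitz with arbitrary constants. Let
$\sigma(x,r)$ be the infimum of $\|f\|_{H^{1/2}(\R^{n-1})}$ over all $f$ such that
$r^{-1}(\Gamma_2(x'+ry')-\Gamma_2(x'))-f(y')$ is linear on the set of $|y'|<1$ for
which $x'+ry'$ lies in the subgraph of $\Gamma_1$.

\begin{corollary}[Lipschitz slits]\label{cor:graph}
Let $S$ be as in \eqref{eq:graph} and let $u$ be a positive solution. For almost
every $x\in E$, $K(x)$ is finite, and it is positive if and only if
$\int_0\sigma(x,r)^2\,dr/r<\infty$. Moreover:
\begin{enumerate}
\item[(i)] If $\nabla\Gamma_2$ has a modulus of continuity $\omega$ with
$\int_0\omega(r)^2\,dr/r<\infty$, then $0<K<\infty$ almost everywhere, for every
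Lipschitz $\Gamma_1$.
\item[(ii)] For $\omega(r)=|\log r|^{-s}$ with $0<s\le1/2$, there is a
$C^{1,\omega}$ slit with a straight edge on which $K=0$ almost everywhere.
\item[(iii)] If $\Gamma_1,\Gamma_2\in C^1$, then for almost every $x\in E$ there
is a rotation $O$ such that $r^{-1/2}u(x+r\,\cdot)\to K(x)\,U\circ O$ uniformly in
$B_1$.
\end{enumerate}
\end{corollary}

Thus, for a slit inside a smooth hypersurface with a $C^{1,\log}$ edge, which is
the situation motivating \cite{DHMT}, no correction factor is present at almost
any point. Part (iii) answers at almost every point the question on asymptotic
profiles raised there.

\begin{remark}[Sharpness]
The null set in Theorem~\ref{th:law} cannot be removed. At the vertex of a plane
sector in $\R^3$ of opening less than $\pi$, the positive homogeneous solution has
degree less than $1/2$, by strict monotonicity of the first eigenvalue. The
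rotations cannot be removed either. The spiralling slit
$\{y_{n-1}+iy_n=\rho e^{i\log\log(1/\rho)}\}$ has $\beta\le C/|\log r|$ along its
edge, and no tangent half-hyperplane.
\end{remark}

\subsection{Key ideas of the proof}

Since $S$ meets all odd loops, $u$ can be regarded as a function that changes
sign after one turn around the edge. If the edge is straight, Wirtinger's
inequality shows that the Weiss energy of homogeneity $1/2$ of any such function
is non-negative. It also controls the distance $\delta$ to the family of model
profiles. The shape of $S$ plays no role in this.

Bending the edge adds a first-order term with no sign. For a mean square $H(r)$
of $u/\sqrt r$ we obtain, roughly,
\[
r\partial_r\log H\ \ge\ c\,\delta^2+(\text{curvature of $E$ at scale $r$})\cdot m-C\eps^2,
\]
where $\eps^2$ is integrable against $dr/r$ at almost every point, and $m$ is the
direction of the best profile. Taking absolute values in the middle term leads
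to a Dini condition. We treat its integral instead like a martingale transform
of the slope of $E$. The multiplier $m$ depends on $u$ and may rotate forever, but
its variation is bounded by $\delta+\eps$. The resulting error is therefore
absorbed by the term $c\,\delta^2$.

It follows that $K>0$ exactly when $u$ is doubling and $\delta$ is square
integrable. To pass from $\delta$ to $\beta$, we replace the real part of
$\sqrt{y_{n-1}+iy_n}$ by $u$ and square the result, which pushes $S$ into a
half-hyperplane. In the other direction, we use the maps $\Psi$ to build an
approximate solution vanishing on $S$, and run an improvement of flatness.

\subsection{Historical comments}

Expansions for flat slits with a $C^{1,\alpha}$ edge are due to De Silva and
Savin \cite{DS}; we refer to \cite{DHMT} for the further pointwise theory. Flat
slits correspond to the half-Laplacian. In that setting Colombo,
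Fern\'andez-Real and Ros-Oton \cite{CFR} recently extended Dahlberg's theorem
\cite{Da}, proving $L^2$ bounds for $u/\sqrt{\dist}$ on surfaces parallel to any
Lipschitz edge. Their proof uses a Pohozaev identity and the boundary Harnack
principle; the latter fails for general slits. For connected planar cracks with
Neumann conditions, Chambolle and Lemenant \cite{CL} obtained a limit
coefficient and, at points of density $1/2$, a profile up to rotations. They rely
on Bonnet's monotonicity formula \cite{Bo}.

Theorems~\ref{th:law} and \ref{th:crit} are counterparts for edges of the results
of McMillan \cite{Mc} and Bishop and Jones \cite{BJ} on angular derivatives,
tangents and square functions; see \cite{FTV} for hypersurfaces in higher
dimensions.

Several of our tools come from elsewhere. Spanning conditions of this type were
used for Plateau's problem by Harrison and Pugh \cite{HP}, and for
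capacity-type problems in \cite{NRS}. Averaging over cross-sections goes back to
Carleman \cite{Ca}, and the energy is that of Weiss \cite{We}. Two-valued harmonic
functions with a smooth branch set are studied by Donaldson \cite{Don}. Our
coordinates are those of David, Feneuil and Mayboroda \cite{DFM}, and the square
function bounds for Lipschitz graphs are of Dorronsoro type \cite{Dor}.

\subsection{Organization of the paper}

Section~\ref{sec:pre} treats the straight edge, and Section~\ref{sec:coord}
introduces the coordinates and the error terms. Section~\ref{sec:mono} contains
the monotonicity formula. Theorems~\ref{th:law} and \ref{th:max} are proved in
Section~\ref{sec:upper}, and Theorem~\ref{th:crit} and Corollary~\ref{cor:graph}
in Section~\ref{sec:lower}. Appendix~\ref{sec:app} contains a Littlewood--Paley
lemma.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation and setting}

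We write $y=(\xi,z)\in\R^d\times\CC$ and $z=z_1+iz_2=\rho e^{i\theta}$, and we
denote balls of $\R^d$ by $B''_r$. The \emph{axis} is $\{z=0\}$. From now on a
\emph{circle} is a set $\{\xi\}\times\{|z|=\rho\}$, and ``almost every circle''
refers to $d\xi\,d\rho$. Constants $c,C$ depend only on $n$ unless otherwise
indicated. We fix a large dimensional constant $A$, and then a small dimensional
constant $\eta$.

Sobolev functions are taken quasi-continuous, and ``vanishes on'' means q.e. We
use two standard facts, see \cite{AH}. A function of $H^1(\R^n)$ belongs to
$H^1_0(G)$, for $G$ open, if and only if it vanishes outside $G$. An $H^1$
function is absolutely continuous on almost every circle, and a set of capacity
zero misses almost every circle.

If $u$ is a solution, then $|u|$ is subharmonic, Caccioppoli's inequality holds,
and
\begin{equation}\label{eq:weak}
\int\nabla u\cdot\nabla w=0\quad\text{for compactly supported $w\in H^1(\mathcal O)$ vanishing on $S$.}
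\end{equation}
Let $\chi:=(1-|y|^2)_+^5$ and $\psi:=10(1-|y|^2)_+^4$, so that
$\nabla\chi=-\psi y$. For a fixed $x\in S$, put
\[
u_r(y):=\frac{u(x+ry)}{\sqrt r},\qquad H(r):=\int\psi u_r^2,\qquad
W(w):=\int\chi|\nabla w|^2-\frac12\int\psi w^2 .
\]
Testing with $\chi u_r$ gives $\int\chi|\nabla u_r|^2=\int\psi u_r\,y\cdot\nabla u_r$.
Together with subharmonicity, this yields
\begin{equation}\label{eq:H}
rH'=2W(u_r),\qquad(rH)'=2\int\chi|\nabla u_r|^2\ge0,\qquad
cM(x,r/4)^2\le H(r)\le CM(x,r)^2.
\end{equation}

\subsection{Auxiliary results}

A function $w(\xi,\rho,\theta)$ is \emph{antiperiodic} if it changes sign under
$\theta\mapsto\theta+2\pi$. Quadratic expressions in such functions are
single-valued. The model profiles are
\[
U_a:=\Re\big(a\sqrt\rho\,e^{i\theta/2}\big),\quad a\in\CC,\qquad\text{with}\qquad
\int\psi U_a^2=c_0|a|^2 .
\]
The frequencies of an antiperiodic function are half-integers. Hence, on sets
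made of circles,
\begin{equation}\label{eq:hardy}
\int\rho^{-2}w^2\le4\int|\nabla w|^2 .
\end{equation}
In particular, functions vanishing near the axis are dense in the energy norm.

\begin{lemma}\label{lem:W}
If $w$ is antiperiodic with finite energy in $B_1$, then
\[
c\min_a\int_{B_{1/2}}|\nabla(w-U_a)|^2\le W(w)\le\min_a\int_{B_1}|\nabla(w-U_a)|^2 .
\]
\end{lemma}

\begin{proof}
Write $w=\sqrt\rho\,g$. Then
\[
|\nabla w|^2=\rho|\nabla_{\xi,\rho}g|^2+\rho^{-1}\big(g_\theta^2-\tfrac14g^2\big)
+\dv\Big(\frac{w^2}{2\rho}\nabla\rho\Big).
\]
Since $\nabla\chi\cdot\nabla\rho=-\psi\rho$, integration by parts and density give
\[
W(w)=\int\chi\Big(\rho|\nabla_{\xi,\rho}g|^2+\rho^{-1}\big(g_\theta^2-\tfrac14g^2\big)\Big).
\]
Decompose $g=\Re(b(\xi,\rho)e^{i\theta/2})+g^\perp$, where $g^\perp$ has frequencies
of size at least $3/2$. The two parts contribute separately. Subtracting a
constant from $b$ changes nothing, so $W(w)=W(w-U_a)$, which gives the upper bound.

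The contribution of $g^\perp$ controls the energy of $\sqrt\rho\,g^\perp$ in
$B_{1/2}$. That of $b$ controls $\iint\rho^2|\nabla b|^2\,d\xi\,d\rho$ over the
half-ball of radius $1/2$. Regard $\rho$ as the radial variable of $\R^3$. The
Poincar\'e and Hardy inequalities in a ball of $\R^d\times\R^3$ give $a$ with
$\iint|b-a|^2\le C\iint\rho^2|\nabla b|^2$. These two integrals bound the energy
of $\sqrt\rho\,\Re((b-a)e^{i\theta/2})$.
\end{proof}

The next lemma is a form of Irwin's formula for the energy release rate. For a
Lipschitz vector field $X$, the inner variation of $W$ is
\[
\mathcal V(w;X):=\int|\nabla w|^2\dv(\chi X)-2\chi\,\nabla w\cdot DX\,\nabla w-\tfrac12w^2\dv(\psi X).
\]

\begin{lemma}\label{lem:irwin}
$\mathcal V(U_a;X)=\frac\pi2\int_{\R^d}(\chi X)(\xi,0)\cdot(0,\bar a^2)\,d\xi$.
\end{lemma}

\begin{proof}
Integrate the last term by parts and use
$\nabla\chi\cdot\nabla U_a=-\frac12\psi U_a$. This gives
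$\mathcal V=\int T:D(\chi X)$ with $T=|\nabla U_a|^2I-2\nabla U_a\otimes\nabla U_a$.
Off the axis, $\dv T=0$ and $T\nabla\rho=-(0,\bar a^2)/(4\rho)$. Apply the divergence
theorem in $\{\rho>t\}$ and let $t\to0$.
\end{proof}

Finally, let $w\in H^1(B_1)$ be harmonic off the half-hyperplane $\{U=0\}$ and
vanish on it. Separation of variables expands $w$ in homogeneous solutions of
degrees $\frac12,1,\frac32,\dots$, and those of degree $\frac12$ are multiples of $U$.
Hence there is $\lambda\in\R$, positive if $w>0$, such that
\begin{equation}\label{eq:exp}
\tau^{1-n}\int_{B_\tau}|\nabla(w-\lambda U)|^2\le\tau\int_{B_1}|\nabla w|^2,\qquad0<\tau<1.
\end{equation}

\section{Regularized coordinates along the edge}\label{sec:coord}

\subsection{Flat pieces}

A compact set $G\subset E$ is a \emph{flat piece} if, after a rigid motion and a
dilation, $0\in G\subset B_{1/2}$ and the following hold for every $x\in G$. The
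ball $B_{10}(x)$ lies in $\mathcal O$, the loop $x+\{0\}\times\{|z|=1/2\}$ is odd, and
\begin{equation}\label{eq:cone}
|z(y)-z(x)|\le\eta\,|\xi(y)-\xi(x)|\qquad\text{for }y\in E\cap B_{10}(x).
\end{equation}
For a given scale and direction of the axis, these three conditions on $x$ define
a closed set. Every tangent point satisfies them for some rational scale and
some direction in a fixed countable dense family. Hence $E^*$ is covered by
countably many flat pieces, and it suffices to work on one.

By \eqref{eq:cone}, $G$ is the graph of an $\eta$-Lipschitz map $\gamma$ over a
compact set $F\subset B''_{1/2}$. By Kirszbraun's theorem we extend $\gamma$ to
$\R^d$, with the same constant and with $\gamma=0$ outside $B''_1$. Let
$\dF(\xi):=\dist(\xi,F)$.

\subsection{The change of coordinates}

Let $\gamma_\rho:=\varphi_\rho*\gamma$, where $\varphi$ is a radial mollifier
supported in $B''_1$. For a small linear map $P:\R^d\to\R^2$, let
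$R(P):\R^2\to\R^n$ be a linear isometry onto the normal plane of the graph of $P$.
We choose it smooth in $P$, with $R(0)z=(0,z)$. Define
\[
\Lambda_P(\xi,z):=(\xi,P\xi)+R(P)z,\qquad
\Theta(\xi,z):=(\xi,\gamma_\rho(\xi))+R(\nabla\gamma_\rho(\xi))z,
\]
with $\Theta(\xi,0)=(\xi,\gamma(\xi))$. Differentiating, we find
\begin{equation}\label{eq:DTheta}
|D\Theta-\Lambda_{\nabla\gamma_\rho}|\le C\alpha,\qquad
\alpha(\xi,\rho):=|\partial_\rho\gamma_\rho|+\rho|\nabla_{\xi,\rho}\nabla\gamma_\rho|\le C\eta .
\end{equation}
Thus $\Theta-\mathrm{id}$ is $C\eta$-Lipschitz, and $\Theta$ is a bi-Lipschitz
homeomorphism of $\R^n$. We write $\tS:=\Theta^{-1}(S)$ and $\tu:=u\circ\Theta$.

Let $Z:=\{|\xi|<1,\ \dF(\xi)/2<\rho<1\}$. Applying \eqref{eq:cone} at the point of
$F$ nearest to $\xi$ shows that $\Theta(Z)\cap E=\emptyset$. The set $Z$ deformation
retracts onto the circle $\{0\}\times\{|z|=1/2\}$, whose image is odd. Therefore
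\emph{every loop in $Z$ that winds an odd number of times around the axis meets
$\tS$}.

Consequently $\sqrt z$ has a continuous branch $s\sqrt\rho\,e^{i\theta/2}$ on
$Z\setminus\tS$, where $s=\pm1$ is antiperiodic and locally constant. In
$\{|\xi|<1,\ \rho<1\}$ we define
\[
\zeta:=\min\{1,(\rho/\dF-1)_+\},\qquad v:=s\,\zeta\,\tu,
\]
with $\zeta=1$ where $\dF=0$, and $v=0$ outside $Z\setminus\tS$. Multiplication by a
locally constant sign preserves $H^1_0$ of an open set. So $v$ is an antiperiodic
function, locally in $H^1$ off the axis. We have $|\nabla\zeta|\le C/\rho$, and
$\zeta=1$ outside the \emph{tents} $\{\rho<2\dF\}$.

Once $\gamma$, $\Theta$, $Z$ and $s$ are fixed, everything below remains valid if
$F$ is replaced by a compact subset in the definitions of $\dF$, $\zeta$ and $v$.

\subsection{The error terms}

For a dyadic cube $Q\subset\R^d$ with center $\xi_Q$ and side $\ell=\ell(Q)$, let
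\[
T_Q:=Q\times\{\ell/2<\rho\le\ell\},\qquad
\alpha_Q:=\sup\{\alpha(\xi,\rho):|\xi-\xi_Q|\le A\ell,\ \ell/A\le\rho\le A\ell\}.
\]
The quantities in the definition of $\alpha$, and their derivatives
$(\rho\nabla_{\xi,\rho})^j$, are convolutions at scale $\rho$ of $\nabla\gamma$ with
test functions of mean zero. By Sobolev's embedding and Plancherel's theorem,
\begin{equation}\label{eq:alpha}
\iint\alpha^2\,d\xi\,\frac{d\rho}\rho+\sum_Q\alpha_Q^2|Q|\le C\|\nabla\gamma\|_2^2 .
\end{equation}

From now on $\xi_0\in F$, $y_0:=(\xi_0,0)$, $x:=\Theta(y_0)$ and $r_0:=1/(16A)$.

\begin{lemma}\label{lem:holder}
There is $\kappa\in(0,1]$ such that
$\sup_{B_t(x)}u^2\le C(t/r)^\kappa\sup_{B_r(x)}u^2$ for $t\le r\le1/4$.
\end{lemma}

\begin{proof}
In $B_{r/2}(y_0)$, every circle with $\rho>|\xi-\xi_0|$ meets $\tS$, and these circles
fill a fixed proportion of the ball. Poincar\'e's inequality, first on the circles
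and then on the ball, gives $\int\tu^2\le Cr^2\int|\nabla\tu|^2$ over
$B_{r/2}(y_0)$. By \eqref{eq:H}, the non-decreasing function $h=rH$ then satisfies
$rh'(r)\ge c\,h(r/4)$. Hence $h(2r)\ge(1+c)h(r/4)$, and we iterate.
\end{proof}

For $r\le r_0$, let $\mathcal Q=\mathcal Q(\xi_0,r)$ be the family of dyadic cubes
with $\ell(Q)\le8r$ and $3Q\cap B''_{2r}(\xi_0)\ne\emptyset$. Given numbers
$\mu_Q\ge0$, put
\[
[\mu]^2=[\mu](\xi_0,r)^2:=\sum_{Q\in\mathcal Q}\mu_Q^2\Big(\frac{\ell(Q)}r\Big)^{d+\kappa},
\qquad\widehat\mu_Q:=\sum_{Q\subset Q'\in\mathcal Q}\mu_{Q'} .
\]
Then
\begin{equation}\label{eq:chain}
[1]\le C,\qquad[\widehat\mu]\le C[\mu],\qquad
\iint[\mu]^2\,d\xi_0\dr\le C\sum_Q\mu_Q^2|Q| .
\end{equation}
The first and last bounds follow by direct summation. For the second, use
$\widehat\mu_Q^2\le C\sum_{Q'}\mu_{Q'}^2(\ell(Q')/\ell(Q))^{\kappa/2}$ and sum first
over $Q\subset Q'$.

All the errors coming from the edge will be bounded by $\eps=\eps(\xi_0,r)$, where
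\begin{equation}\label{eq:eps}
\eps^2:=[\alpha]^2+\frac1r\int_0^r\alpha(\xi_0,\rho)^2\,d\rho
+r^{-d}\int_{B''_{3r}(\xi_0)}\Big(\frac{\dF}r\Big)^\kappa d\xi .
\end{equation}
Clearly $\eps\le C$, and $\eps(r)\le C\eps(r')$ for $r\le r'\le2r$. Moreover
\begin{equation}\label{eq:epsint}
\int_F\int_0^{r_0}\eps^2\dr\,d\xi_0\le C\|\nabla\gamma\|_2^2+C .
\end{equation}
Indeed, the first two terms of \eqref{eq:eps} contribute $C\|\nabla\gamma\|_2^2$, by
\eqref{eq:alpha} and \eqref{eq:chain}. In the third we have $r\ge\dF(\xi)/3$, so by
Fubini's theorem it contributes at most $C|\{0<\dF<3r_0\}|$.

We write
\[
\bM=\bM(r):=M(x,Ar),\qquad P:=\nabla\gamma_r(\xi_0),\qquad
Y(y):=\Theta(y)-x-\Lambda_P(y-y_0).
\]

\begin{lemma}\label{lem:err}
For $r\le r_0$ we have $\int_{B_{2r}(y_0)}|\nabla v|^2\le C\bM^2r^{n-1}$, and
\begin{align}
\int_{B_{2r}(y_0)\cap\{\rho<2\dF\}}\big(|\nabla\tu|^2+\dF^{-2}\tu^2\big)
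&\le C\bM^2\eps^2r^{n-1},\label{eq:tent}\\
\int_{B_{2r}(y_0)}\Big(|DY|+\frac{|Y|}r\Big)^2
\Big(|\nabla v|^2+\frac{v^2}{\rho^2}+\frac{\bM^2}\rho\Big)
&\le C\bM^2\eps^2r^{n-1},\label{eq:Y}\\
\int_{B''_r(\xi_0)}|Y(\xi,0)|\,d\xi&\le C\eps\,r^{n-1}.\label{eq:Yaxis}
\end{align}
\end{lemma}

\begin{proof}
Let $B$ be a ball of radius $t\le Ar/10$ centered on
$(F\times\{0\})\cap B_{Ar/10}(y_0)$. Lemma~\ref{lem:holder} and Caccioppoli's
inequality give
\begin{equation}\label{eq:morrey}
\int_B\big(|\nabla\tu|^2+t^{-2}\tu^2\big)\le C\bM^2r^{n-1}(t/r)^{d+\kappa}.
\end{equation}
Cover $B''_{2r}(\xi_0)\setminus F$ by balls $B''_{t_i/2}(\xi_i)$ centered in it, with
$t_i=\dF(\xi_i)$ and the balls $B''_{t_i/10}(\xi_i)$ disjoint. The part of the tents
above the $i$-th ball lies in a ball $B$ as above with $t=Ct_i$. Summing
\eqref{eq:morrey} gives \eqref{eq:tent}.

If $Q\in\mathcal Q$ and $v\not\equiv0$ on $T_Q$, then $\dist(Q,F)\le\ell(Q)$. Hence
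\eqref{eq:morrey} also gives
\begin{equation}\label{eq:torus}
\int_{T_Q}\Big(|\nabla v|^2+\frac{v^2}{\rho^2}+\frac{\bM^2}\rho\Big)
\le C\bM^2r^{n-1}\Big(\frac{\ell(Q)}r\Big)^{d+\kappa},\qquad Q\in\mathcal Q,
\end{equation}
and the first claim follows by summation.

On the set $\{|\xi-\xi_0|\le2r,\ r\le\rho\le2r\}$ we have $\alpha\le C\eps$, hence
$|DY|\le C\eps$. When $|z|=r$, we have
$|Y(\xi_0,z)|=|\gamma_r(\xi_0)-\gamma(\xi_0)|\le r\eps$. So $|Y|\le Cr\eps$ on that
set. Integrating $\partial_\rho\nabla\gamma_\rho$, and then $DY$, along radial
segments, we obtain from \eqref{eq:DTheta}
\[
|DY|+|Y|/r\le C(\eps+\widehat\alpha_Q)\qquad\text{in }T_Q\cap B_{2r}(y_0).
\]
Now \eqref{eq:Y} follows from \eqref{eq:torus} and \eqref{eq:chain}. Similarly, the
left side of \eqref{eq:Yaxis} is at most
$C\sum_{Q\in\mathcal Q}(\eps+\widehat\alpha_Q)\ell(Q)^{d+1}\le C\eps r^{d+1}$.
\end{proof}

\section{A monotonicity formula in slit domains}\label{sec:mono}

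Let $\|w\|_r^2:=r^{1-n}\int_{B_r(y_0)}|\nabla w|^2$. For $r\le r_0$, let $a=a(r)$
minimize $\|v-U_a\|_{2r}$, and let $D=D(r)$ be the minimum. When $H(r)>0$, define
\[
\delta:=D/\bM,\qquad q:=\bM^2/H,\qquad N:=rH'/H .
\]
By Lemma~\ref{lem:err} and \eqref{eq:H}, we have $|a|\le C\bM$, $\delta\le C$,
$q\ge c$ and $N\ge-1$.

\subsection{The first-order term}

Let $b(\xi,\rho):=\frac1{\pi\sqrt\rho}\int_0^{2\pi}ve^{-i\theta/2}d\theta$, which
equals $a$ when $v=U_a$. Put $m_0:=\bar b^2/|b|^2$ where $b$ is defined and
non-zero, and $m_0:=0$ elsewhere. Fix a smooth probability density $\varphi_1$
supported in $B''_{1/2}\times(\frac12,1)$. For $\xi\in\R^d$ and $r\le r_0$, set
\[
m(\xi,r):=\iint m_0(\xi+rh,rt)\,\varphi_1(h,t)\,dh\,dt .
\]
For $h\in\R^d$, let $\mathsf K(\xi,r,h)\in\R^2$ be the $z$-component of
\[
\frac\pi{c_0}\,\det(I+P^TP)^{1/2}\,\chi(h,Ph)\,R(P)\,m(\xi,r),
\qquad\text{with }P=\nabla\gamma_r(\xi).
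\]
This kernel is even in $h$, vanishes for $|h|\ge1$, and satisfies
\begin{equation}\label{eq:Kreg}
|\mathsf K|+r|\nabla_{\xi,r}\mathsf K|+r^2|\nabla_\xi^2\mathsf K|\le C .
\end{equation}
The first-order term is
\[
\mathsf L(\xi,r):=\int\Delta(\xi,r,h)\cdot\mathsf K(\xi,r,h)\,dh,\qquad
\Delta:=\frac{\gamma(\xi+rh)+\gamma(\xi-rh)-2\gamma(\xi)}{2r}.
\]

\begin{proposition}\label{pr:exp}
Let $\xi_0\in F$, $r\le r_0$ and $H(r)>0$. At $(\xi_0,r)$ we have
$|\mathsf L|\le C\eps$, and
\begin{gather}
\big|H-c_0|a|^2\big|\le C\bM^2(\delta+\eps),\label{eq:Ha}\\
\sup_hr|\nabla_{\xi,r}\mathsf K|\le Cq(\delta+\eps),\label{eq:Kvar}\\
c\,\delta(r/8)^2-Cq(\delta+\eps)\eps\le N-\mathsf L\le Cq(\delta^2+\eps^2).\label{eq:N}
\end{gather}
\end{proposition}

\begin{proof}
\step{Step 1: straightening the edge}
In the variable $\hat y=\Lambda_P(y-y_0)/r$, let $w(\hat y):=v(y)/\sqrt r$,
$X(\hat y):=Y(y)/r$ and $\Phi:=\mathrm{id}+X$. Then $w=\pm u_r\circ\Phi$ outside the
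tents, $\Phi(0)=0$ and $|DX|\le C\eta$. The map $\Lambda_P$ takes circles
isometrically to round circles about the graph of $P$. So Lemmas~\ref{lem:W} and
\ref{lem:irwin} apply to $w$, with that graph as the axis.

Change variables by $\Phi$ in $W(u_r)$ and $H(r)$. Replace $u_r\circ\Phi$ by $w$ using
\eqref{eq:tent}, and expand in $(X,DX)$ using \eqref{eq:Y}. This gives
\begin{equation}\label{eq:straight}
W(u_r)=W(w)+\mathcal V(w;X)+O(\bM^2\eps^2),\qquad H=\int\psi w^2+O(\bM^2\eps).
\end{equation}
By \eqref{eq:hardy}, $\|w-U_a\|_{H^1(B_1)}\le CD$, and \eqref{eq:Ha} follows. By
Cauchy--Schwarz and \eqref{eq:Y}, we also get
$\mathcal V(w;X)=\mathcal V(U_a;X)+O(\bM^2\delta\eps)$. Finally, by Lemma~\ref{lem:W},
\begin{equation}\label{eq:coer}
cD(r/8)^2\le W(w)\le CD(r)^2 .
\end{equation}

\step{Step 2: the direction}
We have $\big||a|^2m_0-\bar a^2\big|\le4|a||b-a|$. By \eqref{eq:hardy}, the mean of
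$|b-a|$ over $B''_{r/2}(\xi_0)\times(r/2,r)$ is at most $CD$. With \eqref{eq:Ha}, the
mean of $|m_0-c_0\bar a^2/H|$ over this set is at most $Cq(\delta+\eps)$. Therefore
\begin{equation}\label{eq:m}
|m-c_0\bar a^2/H|+r|\nabla_{\xi,r}m|\le Cq(\delta+\eps)\qquad\text{at }(\xi_0,r).
\end{equation}
Since $\alpha(\xi_0,r)\le C\eps$, this proves \eqref{eq:Kvar}.

\step{Step 3: conclusion}
On the new axis,
$X(h,Ph)=\big(0,\frac1r(\gamma(\xi_0+rh)-\gamma(\xi_0))-Ph\big)$. Its even part in $h$
is $(0,\Delta)$, and $\int_{B''_1}|\Delta|\,dh\le C\eps$ by \eqref{eq:Yaxis}. Hence
$|\mathsf L|\le C\eps$. By Lemma~\ref{lem:irwin} and \eqref{eq:m},
\[
2\mathcal V(U_a;X)/H=\mathsf L+O\big(q(\delta+\eps)\eps\big).
\]
Since $N=2W(u_r)/H$ and $H(r)\le C\bM(r/8)^2$, \eqref{eq:N} follows from
\eqref{eq:straight} and \eqref{eq:coer}.
\end{proof}

The next lemma, proved in Appendix~\ref{sec:app}, captures the cancellation in
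$\mathsf L$. Its proof uses only \eqref{eq:Kreg} and the support of $\mathsf K$.

\begin{lemma}\label{lem:LP}
There are functions $\mathsf b(\xi,r)\ge0$ and $I_t(\xi)$ with
\[
\int_{\R^d}\Big(\sup_{t\le r_0}|I_t|^2+\int_0^{r_0}\mathsf b^2\dr\Big)d\xi\le C\|\nabla\gamma\|_2^2,
\]
such that, for almost every $\xi$, $I_t(\xi)$ converges as $t\to0$, and
\[
\Big|\int_t^{r_0}\mathsf L\dr-I_t\Big|\le
\int_t^{r_0}\mathsf b\,\sup_hr|\nabla_{\xi,r}\mathsf K|\dr\qquad\text{for all }0<t\le r_0 .
\]
\end{lemma}

\subsection{Summation over scales}

Set
\[
\mathcal G(\xi_0):=\sup_t|I_t|^2+\int_0^{r_0}(\eps^2+\mathsf b^2)\dr .
\]
We call $\xi_0\in F$ \emph{typical} if $\mathcal G(\xi_0)<\infty$ and the conclusion of
Lemma~\ref{lem:LP} holds at $\xi_0$. By \eqref{eq:epsint}, almost every point is
typical. At typical points $\eps(r)\to0$, since $\eps(r)\le C\eps(r')$ for
$r\le r'\le2r$.

By \eqref{eq:H}, $H(4Ar)\ge c\,q(r)H(r)$. Fix $q_0$ with $cq_0=(4A)^4$. We call a
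scale $r$ \emph{good} if $q(r)\le q_0$, and \emph{bad} otherwise. Let
$\bar\delta:=\delta$ at good scales and $\bar\delta:=1$ at bad scales.

\begin{proposition}[Almost monotonicity]\label{pr:mono}
If $\xi_0$ is typical, $t\le r_0$ and $H(t)>0$, then
\[
\log\frac{H(t)}{H(1/4)}+c\int_t^{r_0}\bar\delta^2\dr\le C+C\mathcal G(\xi_0).
\]
\end{proposition}

\begin{proof}
For suitable $c$ and $C$, and all $r\in[t,r_0]$,
\begin{equation}\label{eq:min}
\min\{N,1\}\ge c\,\delta(r/8)^2+\mathsf L-C(\bar\delta+\eps)\eps-2\cdot\mathbf 1_{\rm bad}.
\end{equation}
Indeed, we can arrange that $c\delta^2\le\frac12$ and $\mathsf L-C\eps^2\le\frac12$.
Then \eqref{eq:min} follows from \eqref{eq:N} at good scales, and from $N\ge-1$ at
bad ones.

If $r$ is bad, then $\int_r^{4Ar}N\,dr'/r'\ge4\log(4A)$, so
$\int_r^{4Ar}(N-1)_+\,dr'/r'\ge3\log(4A)$. Integrating over the bad scales and
using Fubini's theorem, we get
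\[
\int_t^{1/4}(N-1)_+\dr\ge3\int_t^{r_0}\mathbf 1_{\rm bad}\dr .
\]
Now write $N=\min\{N,1\}+(N-1)_+$. Since $\delta$ is bounded, replacing $\delta(r/8)$
by $\delta(r)$ under the integral costs only a constant. We obtain
\[
\log\frac{H(1/4)}{H(t)}\ge-C+\int_t^{r_0}\big(c\,\bar\delta^2+\mathsf L-C(\bar\delta+\eps)\eps\big)\dr .
\]
By \eqref{eq:Kvar} at good scales and \eqref{eq:Kreg} at bad ones,
$r|\nabla_{\xi,r}\mathsf K|\le C(\bar\delta+\eps)$. So Lemma~\ref{lem:LP} gives
\[
\int_t^{r_0}\mathsf L\dr\ge I_t-C\int_t^{r_0}\mathsf b\,(\bar\delta+\eps)\dr .
\]
Young's inequality absorbs the terms that are linear in $\bar\delta$.
\end{proof}

\section{Boundary growth at the edge}\label{sec:upper}

\subsection{Proof of Theorem~\ref{th:law}}

Let $\xi_0$ be typical. We prove the theorem at $x$, together with the equivalence
\begin{equation}\label{eq:dich}
K(x)>0\quad\Longleftrightarrow\quad
q\text{ is bounded near $0$, and }\int_0\delta^2\dr<\infty .
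\end{equation}
If $H$ vanishes at some radius, then $u=0$ near $x$. If
$\int_0\bar\delta^2\,dr/r=\infty$, then $H(t)\to0$ by Proposition~\ref{pr:mono}. In
both cases $K(x)=0$ and the theorem holds.

Otherwise the bad scales have finite measure for $dr/r$. So for small $r$ there
are good scales $r'\in[r/2,r]$ and $r''\in[r,2r]$, and by \eqref{eq:H}
\[
\bM(r)^2\le2\bM(r'')^2\le CH(r'')\le C\bM(r')^2\le CH(r')\le CH(r).
\]
Since $\delta\le C\bar\delta$, the right side of \eqref{eq:dich} holds.

Assume now the right side of \eqref{eq:dich}. By \eqref{eq:N}, $N-\mathsf L$ is
integrable near $0$ for $dr/r$. By \eqref{eq:Kvar}, so is
$\mathsf b\sup_hr|\nabla\mathsf K|$, which dominates the remainder in the
decomposition \eqref{eq:Ldec} of $\mathsf L$ behind Lemma~\ref{lem:LP}. Hence
$\int_t^{r_0}\mathsf L\,dr/r$ converges as $t\to0$. So $\log H$ has a finite limit, and
we write $\lim H=c_0K^2$ with $0<K<\infty$.

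As $q$ is bounded, $\delta(r)\le C_x\delta(r')$ for $r\le r'\le2r$, so $\delta\to0$. By
\eqref{eq:Ha}, $|a(r)|\to K$. In the notation of the proof of
Proposition~\ref{pr:exp}, it follows that $|u_r|\circ\Phi-|U_a|\to0$ in
$L^2(B_{3/2})$. Also $X\to0$ uniformly, being Lipschitz and small in $L^2$. Hence
$|u_r|-K\,U\circ O_r\to0$ in $L^2(B_{5/4})$ for suitable rotations $O_r$.

Since $\sup_{B_1}U=1$, this gives $\liminf M(x,r)\ge K$. The mean value inequality
for $|u_r|$ on small balls gives $\limsup M(x,r)\le K$. \qed

\subsection{Proof of Theorem~\ref{th:max}}

Assume $L\le\eta$. We consider the dyadic cubes of a fixed small side
$\ell_0(n)$ that meet the projection of $E\cap B_{1/2}$, and all their dyadic
subcubes. For such a cube $Q$, let $x_Q\in E$ be the point above its center, and put
\[
M_Q:=\ell(Q)^{-1/2}\sup_{B_{100n\ell(Q)}(x_Q)}|u| .
\]
If $Q'$ is a child of $Q$, then $M_{Q'}\le\sqrt2M_Q$.

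The part of $E$ above $\overline{3Q}$ is a flat piece at scale $4n\ell(Q)$, and its
extension $\gamma$ can be taken $L$-Lipschitz. For $\xi_0\in Q$, the last term in
\eqref{eq:eps} vanishes. Hence the mean of $\mathcal G$ over $Q$ is at most $CL^2$. If
$\xi_0\in Q$ is typical and $\mathcal G(\xi_0)\le1$, then Proposition~\ref{pr:mono} and
\eqref{eq:H} give $M_{Q'}\le C_1M_Q$ for all dyadic cubes $Q'$ with
$\xi_0\in Q'\subset Q$.

Thus the maximal subcubes $Q'$ with $M_{Q'}>C_1M_Q$ have total measure at most
$CL^2|Q|$. By maximality, they satisfy $M_{Q'}\le\sqrt2C_1M_Q$. Iterating,
\[
\Big|\Big\{\xi\in Q:\sup_{\xi\in Q'\subset Q}M_{Q'}>(\sqrt2C_1)^kM_Q\Big\}\Big|\le(CL^2)^k|Q|,
\qquad k\ge1 .
\]
Choose $L$ with $(\sqrt2C_1)^pCL^2\le\frac12$, and sum over $k$ and over the cubes of
side $\ell_0$. This proves the theorem, because $M(x,r)\le CM_{Q'}$ when $x$ lies
above $Q'$ and $r\le\ell(Q')<2r$, while $M(x,r)\le C\sup|u|$ for $r\ge\ell_0$. \qed

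\section{The criterion for square-root growth}\label{sec:lower}

Clearly $\beta(x,r)\le C\beta(x,r')$ for $r\le r'\le2r$. Also, $\beta$ is lower
semicontinuous, hence measurable. To see this, align the half-hyperplanes by
rigid motions tending to the identity and take weak limits; the constraint in
\eqref{eq:beta} is convex and closed in $H^1$.

\subsection{Proof of Theorem~\ref{th:crit}: necessity}

Let $\xi_0$ be typical with $K(x)>0$, and allow constants to depend on $K(x)$. For
small $r$, let $a=a(r)$ and define in $B_{2r}(y_0)$ the single-valued function
\[
\mathcal Z:=a^{-2}\big(v+i\Im(a\sqrt z)\big)^2=\Big(\sqrt z+\frac{v-U_a}a\Big)^2 .
\]
On $\tS$ we have $v=0$, so $\mathcal Z$ takes values in the ray $a^{-2}(-\infty,0]$.
Since $|v-U_a|\le C\sqrt r$, \eqref{eq:hardy} gives
\[
\int_{B_{2r}(y_0)}|\nabla(\mathcal Z-z)|^2+\frac{|\mathcal Z-z|^2}{r^2}
\le Cr\int_{B_{2r}(y_0)}|\nabla(v-U_a)|^2+\frac{|v-U_a|^2}{\rho^2}\le Cr^n\delta^2 .
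\]
Define $\Psi$ by $\Psi\circ\Theta:=Y+R(P)(z-\mathcal Z)$. Then
$\Theta-\Psi\circ\Theta=x+\Lambda_P(\xi-\xi_0,\mathcal Z)$, so $\Psi$ is a competitor in
\eqref{eq:beta}. By \eqref{eq:Y}, $\beta(x,r)\le C(\delta+\eps)$, and we conclude by
\eqref{eq:dich}. \qed

\subsection{An approximate solution}

Consider the set of $\xi\in F$ such that $\int_0\beta(\Theta(\xi,0),r)^2\,dr/r<\infty$.
By the theorems of Egorov and Lebesgue, it is covered, up to a null set, by
countably many compact sets $F_2$ with the following property. There is a compact
set $F_1$, with $F_2\subset F_1\subset F$, such that:
\begin{itemize}
\item on $F_1$, the integral $\int_0^{1}\beta^2\,dr/r$ is bounded, and $\beta\to0$
uniformly as $r\to0$;
\item $F_1$ has density one at the points of $F_2$, uniformly.
\end{itemize}
We replace $F$ by $F_2$, keeping $\gamma$, $\Theta$, $Z$ and $s$. An antiperiodic
function of finite energy is \emph{admissible} if it vanishes on $\tS$ and on
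$\{\rho\le\dF\}$. For example, $v$ is admissible.

We will use the following observation twice. Let $T$ be a solid torus of unit
size, at unit distance from the axis, all of whose circles meet $\tS$. If $w_1,w_2$
are antiperiodic and vanish on $\tS\cap T$, then
\begin{equation}\label{eq:zero}
|\Im(a_1\bar a_2)|\le C|a_2|\,\|w_1-U_{a_1}\|_{H^1(T)}+C|a_1|\,\|w_2-U_{a_2}\|_{H^1(T)} .
\end{equation}
Indeed, by Fubini's theorem there is a circle on which
$\max|w_j-U_{a_j}|\le C\|w_j-U_{a_j}\|_{H^1(T)}$ for both $j$, and on which $w_1,w_2$
have a common zero. Evaluating there bounds both numbers $\Re(a_je^{i\theta/2})$.

\begin{proposition}\label{pr:phi}
For almost every $\xi_0\in F$ there is a function $\eps_*\ge\eps$, with
$\int_0\eps_*^2\,dr/r<\infty$ and $\eps_*(r)\le C\eps_*(r')$ for $r\le r'\le2r$, such that
the following holds. For every small $r$ there are an admissible function $\phi$ in
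$B_{2r}(y_0)$ and a unit $a_*\in\CC$ with
\[
\|\phi-U_{a_*}\|_{2r}\le C\eps_*(r).
\]
\end{proposition}

\begin{proof}
Let $\mathcal T$ be the family of dyadic cubes with $\dist(3Q,F)\le2\ell(Q)$ and
$\ell(Q)\le\ell_0$, where $\ell_0$ is small. For $Q\in\mathcal T$ of side $\ell$, let
\[
F_Q:=F_1\cap B''_{5n\ell}(\xi_Q),\qquad
T_Q^*:=\operatorname{int}(3Q)\times\{\ell/4<\rho<2\ell\}.
\]
Then $|F_Q|\ge c\ell^d$. For $\xi'\in F_Q$ and $x':=\Theta(\xi',0)$, put
\[
\mu(\xi'):=\alpha_Q+\beta(x',A\ell)+|\gamma(\xi')-\gamma_\ell(\xi')|/\ell\le C\eta .
\]
Let $\mu_Q^2$ be the mean of $\mu^2$ over $F_Q$, and let $\mu_Q:=0$ for
$Q\notin\mathcal T$. By \eqref{eq:alpha}, Plancherel's theorem and the choice of $F_1$,
we have $\sum\mu_Q^2|Q|<\infty$. We take $\eps_*:=\eps+[\mu]$, which has the stated
properties by \eqref{eq:chain}.

In Steps 1--3 we fix $Q\in\mathcal T$ and rescale so that $\ell=1$. We work in
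\[
T:=\{|\xi-\xi_Q|<10n,\ 1/A<\rho<2\}\supset T_Q^* .
\]
By the density of $F_1$, this set lies in $Z$. So all its circles meet $\tS$.

\step{Step 1: rough alignment}
Let $\Lambda(\xi,z):=(\xi_Q,\gamma_1(\xi_Q))+\Lambda_{\nabla\gamma_1(\xi_Q)}(\xi-\xi_Q,z)$.
Then $\|\Theta-\Lambda\|_{C^1(T)}\le C\alpha_Q$ and $|x'-\Lambda(\xi',0)|\le C\mu(\xi')$.

Given $\xi'\in F_Q$, take $\Pi$ and $\Psi$ attaining $\beta(x',A)$. Write
$\Pi=\{h_1\le0,\ h_2=0\}$, where $h=(h_1,h_2)$ is affine, vanishes at $x'$, and has
orthonormal gradients. Set $f:=h\circ\Lambda$ and $g:=h\circ(\Theta-\Psi\circ\Theta)$.
Then
\[
\|g-f\|_{H^1(T)}+|f(\xi',0)|\le C\mu(\xi'),\qquad
g_1\le0\ \text{ and }\ g_2=0\quad\text{on }\tS\cap T .
\]
Let $\mathsf m(\xi,\rho)$ be the maximum of $|g-f|$ on the corresponding circle. Then
$\|\mathsf m\|_{L^2}\le C\mu(\xi')$, and on almost every circle
\begin{equation}\label{eq:onS}
(f_1)_++|f_2|\le2\mathsf m\qquad\text{at the points of }\tS .
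\end{equation}
Average \eqref{eq:onS} over the circles with $|\xi-\xi'|<1$ and $\rho<2/A$. This gives
$|\nabla_\xi f|\le C_1/A+C\eta$, with $C_1$ independent of $A$. The gradients of $f_1$
and $f_2$ are orthonormal up to $C\eta$. So, after an orthogonal change of the
variable $z$, $\sup_T|f-z|$ is as small as we wish, by the choice of $A$ and $\eta$.

\step{Step 2: precise alignment of the hyperplane}
Fix $\xi'$ with $\mu(\xi')\le\mu_Q$. Let $\xi''\in F_Q$ be arbitrary, with
corresponding functions $\tilde f$ and $\tilde{\mathsf m}$, and put
$t:=\mu_Q+\mu(\xi'')$.

Fix $n=d+2$ affinely independent points of $B''_1(\xi_Q)\times(\frac12,1)$. Near each
of them choose $(\xi_i,\rho_i)$ with $\mathsf m+\tilde{\mathsf m}\le Ct$, and a point
$y_i\in\tS$ on that circle. By \eqref{eq:onS} and Step 1, $y_i$ is close to
$(\xi_i,-\rho_i,0)$. So the points $y_i$ span a uniformly non-degenerate
$(n-1)$-simplex.

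Both $f_2$ and $\tilde f_2$ are $O(t)$ at its vertices. Each is therefore within
$O(t)$, on $T$, of a multiple of the signed distance to the hyperplane of the
simplex, with a factor of modulus comparable to $1$. Since
$|\tilde f_2(\xi'',0)|\le Ct$, we get $|f_2(\xi'',0)|\le Ct$.

Now average over $\xi''\in F_Q$. Since $|F_Q|\ge c$, all coefficients of the affine
function $f_2(\cdot,0)$ are $O(\mu_Q)$. After a further small rotation of $z$, and
after multiplying $g_2$ by a constant, we have
\[
\|g_2-z_2\|_{H^1(T)}\le C\mu_Q .
\]

\step{Step 3: the local construction}
Let $\vartheta$ be a smooth $2\pi$-periodic function of $\theta$, equal to $1$ for
$|\theta|\le\pi/6$ and to $0$ for $\pi/3\le|\theta|\le\pi$. In $T_Q^*$, define
\[
\phi_Q:=U_1\Big(\vartheta\,\frac{(g_1)_+}{f_1}+(1-\vartheta)\frac{g_2}{z_2}\Big).
\]
The factor $(1-\vartheta)U_1/z_2$ is smooth. On the support of $\vartheta$ we have
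$f_1\ge1/10$, so the part of it where $g_1\le0$ has measure at most $C\mu_Q^2$. Thus
$\phi_Q$ vanishes on $\tS$, and $\|\phi_Q-U_1\|_{H^1(T_Q^*)}\le C\mu_Q$. In the original
variables, this says that for some unit $a_Q\in\CC$,
\begin{equation}\label{eq:phiQ}
\int_{T_Q^*}|\nabla(\phi_Q-U_{a_Q})|^2+\rho^{-2}|\phi_Q-U_{a_Q}|^2\le C\mu_Q^2\,\ell(Q)^{d+1}.
\end{equation}

\step{Step 4: gluing}
If $T_Q^*$ and $T_{Q'}^*$ intersect, then \eqref{eq:zero} gives
$\min_\pm|a_Q\pm a_{Q'}|\le C(\mu_Q+\mu_{Q'})$. Let $Q_0$ be the largest cube of
$\mathcal Q(\xi_0,r)$ containing $\xi_0$, and put $a_*:=a_{Q_0}$. Every
$Q\in\mathcal T\cap\mathcal Q$ is joined to $Q_0$ by such intersections through its
ancestors. So, changing the sign of $\phi_Q$ if necessary, we may assume
\[
|a_Q-a_*|\le C(\widehat\mu_Q+\mu_{Q_0}).
\]
Take a partition of unity $\{\zeta_Q\}$ off the axis, indexed by all dyadic cubes
and subordinate to the sets $T_Q^*$, with $|\nabla\zeta_Q|\le C/\rho$. In
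$B_{2r}(y_0)$, the product $\zeta\zeta_Q$ vanishes unless $Q\in\mathcal T\cap\mathcal Q$.
The function $\phi:=\zeta\sum\zeta_Q\phi_Q$ is admissible, and
\[
\phi-U_{a_*}=\zeta\sum\zeta_Q(\phi_Q-U_{a_*})-(1-\zeta)U_{a_*}.
\]
The first term has norm at most $C[\mu]$, by \eqref{eq:phiQ} and \eqref{eq:chain}. The
second is supported in the tents and has gradient $O(\rho^{-1/2})$, so its norm is at
most $C\eps$.
\end{proof}

\subsection{Improvement of flatness}

Fix a typical point $\xi_0$ at which Proposition~\ref{pr:phi} holds. Note that
$\eps_*(r)\to0$. Let $\mathcal A_P:=(\det\Lambda_P)(\Lambda_P^T\Lambda_P)^{-1}$. The
operator $\dv(\mathcal A_P\nabla\,\cdot)$ becomes a multiple of the Laplacian after a
linear change of $\xi$ alone, and it annihilates every $U_a$. Define
\[
\mathcal R(w):=\sup r^{1-n}\Big|\int\mathcal A_P\nabla w\cdot\nabla f\Big|,
\]
where the supremum is over admissible $f$ with compact support in $B_{2r}(y_0)$ and
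$\|f\|_{2r}\le1$. For such $f$, the function $(sf)\circ\Theta^{-1}$ is allowed in
\eqref{eq:weak}. So \eqref{eq:tent}, \eqref{eq:Y} and Proposition~\ref{pr:phi} give
\begin{equation}\label{eq:res}
\mathcal R(v)\le C\bM\eps,\qquad\mathcal R(\phi)\le C\eps_* .
\end{equation}

Let $r_j\to0$. We rescale functions by $w\mapsto w(y_0+r_j\,\cdot)/\sqrt{r_j}$ without
changing their names. After passing to a subsequence, $P_j$ converges to some $P$,
and $\phi_j$ converges in $H^1(B_2)$ to a profile $U_*$ with unit coefficient. Let
$\Pi:=\{U_*=0\}$. Off $\Pi$ we use the branch on which $U_*>0$. In the rest of the
proof, ``harmonic'' refers to $\mathcal A_P$.

\begin{lemma}\label{lem:comp}
Let $w_j$ be admissible, with $\|w_j\|_{2r_j}$ bounded and $\mathcal R(w_j)\to0$. Then
a subsequence of the rescaled functions converges, weakly in $H^1(B_2)$ and strongly
in $L^2(B_2)$ and in $H^1(B_1)$. The limit $w$ vanishes on $\Pi$ and is harmonic in
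$B_2\setminus\Pi$.
\end{lemma}

\begin{proof}
Weak and $L^2$ convergence follow from Rellich's theorem and \eqref{eq:hardy}.
Testing with $f\phi_j$, where $f\in C_c^\infty(B_2\setminus\Pi)$, gives
$\int\mathcal A_P\nabla w\cdot\nabla(fU_*)=0$. So $w$ is harmonic off $\Pi$.

On almost every circle, $w_j$ and $\phi_j$ have a common zero, since the circle meets
$\tS$ or lies in $\{\rho\le\dF\}$. By Fatou's lemma, on almost every circle both
converge uniformly along some subsequence. Hence $w=0$ on $\Pi$.

Finally, test with $fw_j$, where $f\in C_c^\infty(B_2)$. We get
\[
\lim_j\int f\mathcal A_P\nabla w_j\cdot\nabla w_j=-\int w\,\mathcal A_P\nabla w\cdot\nabla f
=\int f\mathcal A_P\nabla w\cdot\nabla w,
\]
which gives the strong convergence.
\end{proof}

\begin{lemma}\label{lem:improve}
There are a dimensional constant $\tau\le1/(4A)$ and $C_x<\infty$ such that, for
small $r$,
\[
D(\tau r)\le\tfrac14D(r)+C_x\bM(r)\eps_*(r).
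\]
\end{lemma}

\begin{proof}
Suppose the inequality fails at scales $r_j\to0$ with $C_x=j$. Since
$D(\tau r)\le C_\tau D(r)$, we have $\bM\eps_*=o(D)$ at these scales. By
\eqref{eq:zero}, $a(r_j)$ is within $C(D+\bM\eps_*)$ of a real multiple
$\lambda_ja_*$, with $|\lambda_j|\le C\bM$. Hence
\[
w_j:=(v-\lambda_j\phi_j)/D(r_j)
\]
satisfies $\|w_j\|_{2r_j}\le C$ for large $j$, and $\mathcal R(w_j)\to0$ by
\eqref{eq:res}. By Lemma~\ref{lem:comp} and \eqref{eq:exp}, along a subsequence
\[
D(\tau r_j)\le\big(C\sqrt\tau+o(1)\big)D(r_j),
\]
with $C$ independent of $\tau$. This is a contradiction if $\tau$ is small.
\end{proof}

\subsection{Proof of Theorem~\ref{th:crit}: sufficiency}

Let $u>0$ in $\Omega$, and let $\xi_0$ be as in the previous subsection. We verify
the right side of \eqref{eq:dich}.

\step{Step 1: $u$ vanishes to finite order}
Let $\nu(r)$ be a median of $\tu$ on $B_r(y_0)$. It is positive for small $r$, because
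$|\tS\cap B_r(y_0)|=o(r^n)$ by Proposition~\ref{pr:phi}. We claim that
$\nu(r)/\nu(r/2)$ stays bounded as $r\to0$.

Suppose that it tends to infinity along $r_j\to0$. Let $t_j$ be the truncation to
$[0,1]$ of
\[
\frac{\log\tu(y_0+r_j\,\cdot)-\log\nu(r_j/2)}{\log\nu(r_j)-\log\nu(r_j/2)} .
\]
The logarithmic Caccioppoli inequality
$\int f^2|\nabla\log\tu|^2\le C\int|\nabla f|^2$ holds for compactly supported $f$
vanishing on $\tS$. Taking for $f$ a cutoff times $|\phi_j|$, we get
$|\phi_j|\nabla t_j\to0$ in $L^2(B_1)$. So $t_j|\phi_j|$ is bounded in $H^1(B_1)$.
Along a subsequence, $t_j\to t$ almost everywhere, and
$\nabla(t|U_*|)=t\nabla|U_*|$. Hence $t$ is constant in the connected set
$B_1\setminus\Pi$. This is impossible, since $t_j=1$ on half of $B_1$ and $t_j=0$ on
half of $B_{1/2}$.

It follows that $H(r)$ is bounded below by a power of $r$. Since
$H(4Ar)\ge c\,q(r)H(r)$, there are $r_j\to0$ along which $q$ is bounded.

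\step{Step 2: a first flat scale}
Apply Lemma~\ref{lem:comp} to $w_j=v/\bM(r_j)$. The limit $w$ is not zero, by
\eqref{eq:straight} and the bound on $q(r_j)$. Since $u\ge0$, we have $|v|=sv$. Test
with the admissible functions $sf|\phi_j|$, where $f\in C_c^\infty(B_2\setminus\Pi)$.
This shows that $|w|$ is also harmonic off $\Pi$. So $w$ has a strict sign there, and
its coefficient $\lambda$ in \eqref{eq:exp} is not zero.

Let $\eps_0\in(0,1)$ be a small dimensional constant. Taking $r=tr_j$ with $t$ small
and fixed, we find $C_0$ and arbitrarily small $r$ such that
\begin{equation}\label{eq:ind}
D(r)\le\eps_0|a(r)|,\qquad0<\bM(r)\le C_0|a(r)| .
\end{equation}
We may enlarge $C_0$ as we wish.

\step{Step 3: iteration}
Suppose that \eqref{eq:ind} holds at a small scale $r$. Since
$|a(\tau r)-a(r)|\le CD(r)$, we have $|a(\tau r)|\ge\frac12|a(r)|$. By \eqref{eq:H} and
\eqref{eq:Ha},
\[
\bM(\tau r)^2\le CH(r)\le C\big(1+C_0+C_0^2\eps(r)\big)|a(r)|^2\le C_0^2|a(\tau r)|^2 .
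\]
By Lemma~\ref{lem:improve},
\begin{equation}\label{eq:rec}
\frac{D(\tau r)}{|a(\tau r)|}\le\frac12\,\frac{D(r)}{|a(r)|}+2C_xC_0\,\eps_*(r)\le\eps_0 .
\end{equation}
So \eqref{eq:ind} holds at all the scales $\tau^kr$. In particular
$\bM(\tau^kr)\le CC_0\bM(\tau^{k+1}r)$, and $q$ is bounded near $0$. Since
$\sum_k\eps_*(\tau^kr)^2<\infty$, \eqref{eq:rec} gives $\sum_k\delta(\tau^kr)^2<\infty$.
Therefore $\int_0\delta^2\,dr/r<\infty$, and $K(x)>0$ by \eqref{eq:dich}. \qed

\subsection{Proof of Corollary~\ref{cor:graph}}

Here constants may depend on the Lipschitz constants. Let $\sigma_1(x,r)$ be the
$H^{1/2}(B''_2)$ norm of
\[
h(y''):=r^{-1}\big(\Gamma_1(x''+ry'')-\Gamma_1(x'')\big)-p_1\cdot y'',\qquad
p_1:=\nabla(\varphi_r*\Gamma_1)(x'').
\]
For $k\in\R^d$, the $H^{1/2}(B''_2)$ norm of
$e^{ik\cdot y''}-1-ik\cdot y''\widehat\varphi(k)$ is at most
$C\min\{|k|^2,|k|^{1/2}\}$. After localizing $\Gamma_1$, Plancherel's theorem in $x''$
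gives $\int_0\sigma_1^2\,dr/r<\infty$ almost everywhere. By Theorems~\ref{th:law} and
\ref{th:crit}, the main assertion thus follows from
\begin{equation}\label{eq:sigma}
c\,\sigma(x,cr)\le\beta(x,r)\le C\big(\sigma(x,r)+\sigma_1(x,r)\big).
\end{equation}

To prove \eqref{eq:sigma}, rescale to $x=0$ and $r=1$. If $\Pi$ has unit normal
$(\nu',\nu_n)$, then $\nu'\cdot y'+\nu_n\Gamma_2(y')=(\nu',\nu_n)\cdot\Psi$ on $S\cap B_1$.
By the trace theorem, this function has $H^{1/2}$ norm at most $C\beta$ near the
origin. When $\beta$ is small this forces $|\nu_n|\ge c$, and the first inequality
follows. Otherwise it is trivial.

For the second, take $f$ with $\|f\|_{H^{1/2}}=\sigma$ that coincides with
$\Gamma_2-p\cdot y'$ on the relevant set. Necessarily $|p|\le C$. Extend $f$ from the
graph of $\Gamma_2$ to a function $\tilde f$ with $\|\tilde f\|_{H^1(B_1)}\le C\sigma$.
With $t:=|\Gamma_1(y'')-y_{n-1}|$, let $\tilde h:=(\varphi_{ct}*h)(y'')$. For small $c$ we
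have $\|\tilde h\|_{H^1(B_1)}\le C\sigma_1$ and $\tilde h\ge h-t$. On $S$, the right side
of the last inequality equals $y_{n-1}-p_1\cdot y''$. Hence
$\Psi:=(0,\tilde h,\tilde f+p_{n-1}\tilde h)$ pushes $S\cap B_1$ into
$\{y_{n-1}\le p_1\cdot y'',\ y_n=p\cdot y'\}$. This proves \eqref{eq:sigma}.

Part (i) holds because $\sigma(x,r)\le C\omega(r)$. For (ii), take $\Gamma_1=0$ and
$\Gamma_2=t\,|\log|t||^{-s}\sin\log|t|$ for small $t=y_{n-1}$. The functions
$t\sin(\log|t|+\text{const})$ stay at a positive $L^2(-1,0)$ distance from linear
functions, so $\sigma(x,r)\ge c|\log r|^{-s}$ for small $r$.

In (iii), the functions $u_r$ are equicontinuous, by the H\"older estimate in
Lipschitz slit domains. Every limit has the form $K(x)\,U\circ O$ and vanishes on the
tangent half-hyperplane of $S$ at $x$. This determines it. \qed

\appendix
\section{Proof of Lemma~\ref{lem:LP}}\label{sec:app}

Let $k$ be the Fourier variable dual to $\xi$, and let $t=rh\cdot k$. Then
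$\widehat\Delta=(\cos t-1)\widehat\gamma/r$. Put $f_0(t):=-\frac12t^2e^{-t^2}$, and define
$f_1$ by
\[
\cos t-1=tf_0'-f_0+itf_1 .
\]
The four functions $f_0$, $tf_0'$, $f_1$ and $tf_1$ are $O(\min\{t^2,1\})$. Define
$b_j(\xi,r,h)$ by $\widehat b_j=f_j(t)\widehat\gamma/r$. Then
$\Delta=r\partial_rb_0+rh\cdot\nabla_\xi b_1$. For $|h|\le1$, and for $b$ equal to any of
$b_0$, $r\partial_rb_0$, $b_1$ and $rh\cdot\nabla_\xi b_1$, we have
\begin{equation}\label{eq:b}
\iint(1+r|k|)\,|\widehat b|^2\,dk\dr\le C\|\nabla\gamma\|_2^2 .
\end{equation}
Let $\mathsf b:=\int_{|h|\le1}(|b_0|+|b_1|)\,dh$. The product rule gives
\begin{equation}\label{eq:Ldec}
\mathsf L=r\partial_rB_0+g+\mathsf R,\qquad|\mathsf R|\le\mathsf b\sup_hr|\nabla_{\xi,r}\mathsf K|,
\end{equation}
where
\[
B_0:=\int b_0\cdot\mathsf K\,dh,\qquad g:=r\dv_\xi\int h\,(b_1\cdot\mathsf K)\,dh .
\]
From now on $t$ denotes a scale. We set $I_t:=B_0(r_0)-B_0(t)+J_t$, with
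$J_t:=\int_t^{r_0}g\,dr/r$. It remains to bound $\sup_t|I_t|$ and to prove convergence.

We use an elementary fact: if $f$ and $r\partial_rf$ belong to $L^2((0,r_0),dr/r)$,
then $f(r)\to0$ as $r\to0$, and $\sup f^2\le\int(f^2+|r\partial_rf|^2)\,dr/r$. By
\eqref{eq:b} and \eqref{eq:Kreg}, this takes care of $B_0$.

By \eqref{eq:Kreg} and interpolation between $L^2$ and $H^1$, multiplication by
$\mathsf K$ or by $r\nabla_\xi\mathsf K$ is bounded for the norm
$(\int(1+r|k|)|\widehat f|^2dk)^{1/2}$, uniformly in $r$. So $g$ satisfies
\eqref{eq:b}. Its divergence form controls the low frequencies, and we get
\[
\int\Xi(k)\,dk\le C\|\nabla\gamma\|_2^2,\qquad
\Xi(k):=\int_0^{r_0}\Big(r|k|+\frac1{r|k|}\Big)|\widehat g|^2\dr .
\]
By Cauchy--Schwarz, $J_t$ converges in $L^2$ to a function $J_0$ with
$|\widehat J_0|^2\le C\Xi$. Let $\mathcal P_t$ be the Poisson semigroup, and let
$G_t:=J_t-\mathcal P_tJ_0$. Then
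\[
\widehat G_t=(1-e^{-t|k|})\int_t^{r_0}\widehat g\dr-e^{-t|k|}\int_0^t\widehat g\dr,
\qquad\text{so}\qquad
|\widehat G_t|^2\le C\min\Big\{t|k|,\frac1{t|k|}\Big\}\,\Xi(k).
\]
Hence $G_t$ and $t\partial_tG_t=-g-t\partial_t\mathcal P_tJ_0$ have norm at most
$C\|\nabla\gamma\|_2$ in $L^2(d\xi\,dt/t)$. By the elementary fact, $G_t\to0$ almost
everywhere and $\|\sup_t|G_t|\|_2\le C\|\nabla\gamma\|_2$. Finally, $\mathcal P_tJ_0$
converges almost everywhere and is dominated by the maximal function of $J_0$. \qed

\end{document}
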